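\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Log-Concavity of the spt-Crank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Let $N_S(m,n)$ be the net number of $S$-partitions of $n$ whose spt-crank is $m$. Confirming a conjecture of Andrews, Dyson and Rhoades, Chen, Ji and Zang proved that $\{N_S(m,n)\}_m$ is unimodal. We prove that
\[N_S(m,n)^2>N_S(m-1,n)N_S(m+1,n)\]
for every $n$ and all $|m|\le n-27$. The constant $27$ is best possible. We also settle the remaining values of $m$, so that the sign of the difference of the two sides is determined for all $m$ and $n$. As a consequence, we recover the theorem of Chen, Ji and Zang together with all of its cases of equality.

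\medskip
\noindent{\bf Keywords}: spt-crank, rank, crank, log-concavity, unimodality.

\noindent{\bf AMS Classifications}: 05A17, 05A20, 11P82.

\section{Introduction}

In this paper, we strengthen the unimodality of the spt-crank to log-concavity, and we find the exact range in which log-concavity holds. Andrews' function $spt(n)$ \cite{A} counts the smallest parts in the partitions of $n$. To explain its congruences modulo $5$ and $7$, Andrews, Garvan and Liang \cite{AGL} introduced the following objects. An $S$-partition of $n$ is a triple $(\pi_1,\pi_2,\pi_3)$ of partitions of total size $n$ such that $\pi_1$ is nonempty with distinct parts, and no part of $\pi_2$ or $\pi_3$ is less than the smallest part of $\pi_1$. Its weight is $(-1)^{\ell(\pi_1)-1}$ and its spt-crank is $\ell(\pi_2)-\ell(\pi_3)$, where $\ell$ is the number of parts. Let $N_S(m,n)$ be the total weight of the $S$-partitions of $n$ with spt-crank $m$. Then $N_S(m,n)=N_S(-m,n)$, and it was shown in \cite{AGL} that $N_S(m,n)\ge0$.

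The next theorem was conjectured by Andrews, Dyson and Rhoades \cite{ADR}. Chen, Ji and Zang \cite{CJZ} proved it by constructing injections.

\begin{thm}\label{cjz}
If $m,n\ge0$, then $N_S(m,n)\ge N_S(m+1,n)$.
\end{thm}

This is also a statement about ordinary partitions. Let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank $m$ and with crank $m$. Put $N_{\le m}(n)=\sum_{|r|\le m}N(r,n)$, and define $M_{\le m}(n)$ likewise.

\begin{thm}[\cite{ADR}]\label{adr}
If $m\ge0$ and $n>1$, then
\[N_S(m,n)-N_S(m+1,n)=\tfrac12\bigl(N_{\le m}(n)-M_{\le m}(n)\bigr).\]
\end{thm}

Log-concavity has been established for several related sequences. Nicolas \cite{Ni} and DeSalvo and Pak \cite{DP} proved it for the partition function $p(n)$ at every $n\ge26$. Ji and Zang \cite{JZ} proved that $\{M(m,n)\}_{|m|<n}$ is unimodal for $n\ge44$. They, and also Bringmann, Jennings-Shaffer and Mahlburg \cite{BJM}, conjectured that the crank and the rank distributions are log-concave away from their ends. Zhou \cite{Z} confirmed this for sufficiently large $n$. Complete proofs were recently given by Mao and Shi \cite{MS} and by Mao, Shi and Zhu \cite{MSZ}. These results do not cover the spt-crank, which arises by summing twice the difference $M(m,n)-N(m,n)$, a sequence that changes sign. To our knowledge, its log-concavity has not been established before.

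Write
\[\Delta(m,n)=N_S(m,n)^2-N_S(m-1,n)N_S(m+1,n).\]
Our main result is the following.

\begin{thm}\label{main}
If $|m|\le n-27$, then $\Delta(m,n)>0$.
\end{thm}

It leads to the sign of $\Delta(m,n)$ on the whole support $|m|<n$.

\begin{thm}\label{full}
Let $0\le m<n$ and $\nu=n-m-1$. For odd $\nu\le25$, define $m^*(\nu)$ by
\[\begin{array}{c|ccccccccccccc}
\nu&1&3&5&7&9&11&13&15&17&19&21&23&25\\\hline
m^*(\nu)&2&4&3&2&7&6&8&10&10&12&16&18&20
\end{array}\]
\begin{itemize}
\item[(1)] $\Delta(m,n)<0$ if $\nu\le25$ is odd and $m\ge m^*(\nu)$, or if $(m,n)=(1,7),(5,15),(4,16)$;
\item[(2)] $\Delta(m,n)=0$ if $m=0$ and $n\in\{2,3,4,5,6,8,10,12,14\}$, or if $m=1$ and $n\in\{3,5\}$;
\item[(3)] $\Delta(m,n)>0$ in every other case.
\end{itemize}
\end{thm}

In particular, $\Delta(n-26,n)<0$ for every $n\ge46$, so the constant $27$ cannot be lowered. Our proof does not use Theorem \ref{cjz}, and it yields the following form of that theorem. It was remarked in \cite{CJZ}, without details, that the cases of equality can be characterized.

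\begin{cor}\label{cor}
Let $0\le m<n$. Then $N_S(m,n)>N_S(m+1,n)$, except that equality holds when $m=n-2$, when $m=0$ and $n\in\{3,4,5,6,8,10,12,14\}$, and when $m=1$ and $n\in\{5,7\}$. Moreover,
\[\frac{N_{\le m}(n)-M_{\le m}(n)}{N_S(m,n)}\]
is positive and strictly increasing in $m$ for $0\le m\le n-27$.
\end{cor}

To prove Theorem \ref{main}, we replace $p(n)$ by the first term of Rademacher's series, viewed as an entire function. For small $m$, we then convert an alternating sum into an integral by the Abel--Plana formula. These two devices, and a division of the range at $m$ of order $\sqrt n$, were used for the rank and the crank in \cite{MS,MSZ}. We estimate the integral through the product expansion of the entire function. For large $m$, we use a linear inequality whose terms can be compared in pairs. The resulting bounds leave only a finite check, which involves the values $p(0),\dots,p(99)$.

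The rest of the paper is arranged as follows. Section 2 gives two criteria for $\Delta(m,n)>0$, and Section 3 collects the properties of the entire function. Sections 4 and 5 treat small and large $m$, and Section 6 contains the finite check. In Section 7, we deduce Theorem \ref{full} and Corollary \ref{cor}.

\section{A reformulation of Theorem \ref{main}}

By symmetry, we may assume that $m\ge0$. Fix $n>1$ and put
\[a_m=N_S(m,n),\quad d_m=a_m-a_{m+1},\quad e_m=d_m-d_{m-1},\quad \nu=n-m-1,\quad \xi=n-\tfrac1{24}.\]
We set $p(r)=0$ for $r<0$. The classical generating functions (see \cite[Section 1.1]{Z}) show that
\[\sum_{k\ge1}(-1)^{k-1}\Bigl(p\bigl(n-sk^2-(m-\tfrac12)k\bigr)-p\bigl(n-sk^2-(m+\tfrac12)k\bigr)\Bigr)\]
equals $M(m,n)$ for $s=1/2$ and $N(m,n)$ for $s=3/2$. By Theorem \ref{adr}, we have $e_m=N(m,n)-M(m,n)$ and $d_m=\sum_{r>m}(M(r,n)-N(r,n))$. Hence, with $u=m+\frac12$,
\begin{equation}\label{d}
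d_m=\sum_{k\ge1}(-1)^{k-1}\Bigl(p\bigl(n-\tfrac12k^2-uk\bigr)-p\bigl(n-\tfrac32k^2-uk\bigr)\Bigr).
\end{equation}
Summing once more gives
\begin{equation}\label{a}
a_m=\sum_{k\ge1}(-1)^{k-1}U_k\Bigl(n-km-\frac{k(k+1)}2\Bigr),\qquad U_k(r)=\sum_{j=0}^{k-1}p(r-jk).
\end{equation}
For $\rho>1$, define
\[G_k(r)=U_k(r)-2\rho U_k(r-k)+\rho^2U_k(r-2k),\qquad r_k=\nu+1-(k-1)(m+k/2).\]
When $k\ge2$, this expands to
\begin{align}
G_k(r)={}&p(r)-(2\rho-1)p(r-k)+(\rho-1)^2\sum_{j=2}^{k-1}p(r-jk)\nonumber\\
&-\rho(2-\rho)p(r-k^2)+\rho^2p(r-k^2-k).\label{G}
\end{align}

\begin{lem}\label{crit}
We have $\Delta(m,n)=d_{m-1}d_m+a_me_m$. Moreover, $\Delta(m,n)>0$ under either of the following conditions:
\begin{itemize}
\item[(1)] $e_m>0$;
\item[(2)] $m\ge1$ and $\sum_{k\ge1}(-1)^kG_k(r_k)>0$ for some $\rho>1$.
\end{itemize}
\end{lem}

\begin{proof}
The identity is immediate. We have $e_m=2a_m-a_{m-1}-a_{m+1}$, and by \eqref{a} the sum in (2) equals $2\rho a_m-a_{m-1}-\rho^2a_{m+1}$. Since the $a_i$ are nonnegative, both criteria follow from the inequality of the arithmetic and geometric means.
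\end{proof}

\section{The first term of Rademacher's series}

Let $c=\pi^2/6$, and consider the entire function
\begin{equation}\label{f}
f(w)=\frac1{2\sqrt3\,w}\Bigl(\cosh z-\frac{\sinh z}z\Bigr),\qquad z=2\sqrt{cw}.
\end{equation}
Its derivative $f^{(r)}$ is a positive multiple of $z^{-r-3/2}I_{r+3/2}(z)$. Standard properties of Bessel functions give
\begin{equation}\label{prod}
f^{(r)}(w)=f^{(r)}(0)\prod_{j\ge1}\Bigl(1+\frac w{\sigma_{r,j}}\Bigr),\qquad wf^{(r+2)}+(r+\tfrac52)f^{(r+1)}=cf^{(r)},
\end{equation}
where all $\sigma_{r,j}>0$. They also give $|f^{(r)}(x)|\le f^{(r)}(0)$ for $x\le0$. Here $f(0)<0.634$, $f'(0)<0.417$ and $f''(0)<0.196$.

For $x\ge0$, put
\[L_r(x)=\frac{f^{(r+1)}(x)}{f^{(r)}(x)}=\sum_j\frac1{x+\sigma_{r,j}},\qquad \ell_r(x)=\frac1{L_r(x)}.\]
Thus $L_r$ is positive, decreasing and convex. Amos \cite{Am} proved that for $\alpha\ge0$ and $z>0$,
\[\frac z{\alpha+\frac12+\sqrt{z^2+(\alpha+\frac32)^2}}\le\frac{I_{\alpha+1}(z)}{I_\alpha(z)}\le\frac z{\alpha+\frac12+\sqrt{z^2+(\alpha+\frac12)^2}}.\]
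In our notation, this reads
\begin{equation}\label{amos}
r+2+\sqrt{4cx+(r+2)^2}\le2c\,\ell_r(x)\le r+2+\sqrt{4cx+(r+3)^2}.
\end{equation}

\begin{lem}\label{ell}
For $x>0$ and $r\ge0$, we have
\[\frac1{2c}\le\ell_{r+1}-\ell_r\le\frac1c,\qquad -L_{r+1}'\le\frac{L_{r+1}}{2x},\qquad \ell_1'\le\frac{L_2}c.\]
\end{lem}

\begin{proof}
The first lower bound follows from \eqref{amos}. By \eqref{prod}, $c\ell_r=xL_{r+1}+r+\frac52$, and so
\[c(\ell_{r+1}-\ell_r)=1-x(L_{r+1}-L_{r+2})=1+xL_{r+1}'/L_{r+1}.\]
This quantity therefore lies in $[\frac12,1]$, which gives the next two bounds. The last one follows from $\ell_1'=L_2(\ell_2-\ell_1)$.
\end{proof}

\begin{lem}\label{err}
Let $R(x)=0.18f(x/4)+0.77f(x/9)$. For an integer $r$, the error $|p(r)-f(r-\frac1{24})|$ is at most $R(r-\frac1{24})$ if $r\ge1$, and at most $1$ if $r\le0$. Moreover,
\begin{equation}\label{R}
230\le R(x)\le1.7\cdot10^6\,x^{-5}f''(x)\qquad(x\ge89.9).
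\end{equation}
\end{lem}

\begin{proof}
The case $r\le0$ is clear. For $r\ge1$ and $x=r-\frac1{24}$, Rademacher's formula \cite{R} states that
\[p(r)=\sum_{k\ge1}A_k(r)k^{-5/2}f(x/k^2),\]
where $A_1(r)=1$ and $A_k(r)$ is a sum of $\varphi(k)$ roots of unity. The error bound follows from $2^{-5/2}<0.18$ and $\sum_{k\ge2}\varphi(k)k^{-5/2}=\zeta(\frac32)/\zeta(\frac52)-1<0.95$.

Let $x\ge89.9$, so that $z=2\sqrt{cx}\ge24.32$. By \eqref{amos}, $R'/R\le c/(z+4)$ and $L_2\ge2c/(z+4.6)$. Hence
\[x\Bigl(L_2-\frac{R'}R\Bigr)\ge\frac{z^2(z+3.4)}{4(z+4)(z+4.6)}>5,\]
and $x^5R/f''$ is decreasing. Finally, $230<R(89.9)<236$ and $f''(89.9)>8.3\cdot10^5$.
\end{proof}

\section{Proof of Theorem \ref{main} for small $m$}

Let $\kappa=\sqrt{7/3}$, and note that $\kappa\sqrt c<1.96$. This section is devoted to the following case.

\begin{thm}\label{small}
If $n\ge100$ and $0\le m\le\kappa\sqrt n-5$, then $\Delta(m,n)>0$.
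\end{thm}

We keep these hypotheses throughout the section. We write $L_r$ for $L_r(\xi)$, and we put
\[L=L_2,\qquad g=L+0.033,\qquad Y=\sqrt{6/L},\qquad x=Lm.\]
The variable $u$ will satisfy $|u|\le m+\frac12$, so that $u^2\le7\xi/3$. From \eqref{amos} we obtain
\begin{equation}\label{L}
1.09/\sqrt n\le L\le0.11,\qquad L\le L_1\le1.046L,
\end{equation}
the extreme case being $n=100$. Thus $g\le0.143$, $L\le\frac{10}{13}g$ and $Y\le0.743\sqrt\xi$. Also $1/L_r\ge\sqrt{n/c}+(r+2)/(2c)$, which yields
\begin{equation}\label{x}
x\le1.96-7.38L,\qquad L_1(m+\tfrac12)\le1.96-6.28L.
\end{equation}
In the same way,
\begin{equation}\label{u}
\frac{Lu^2}{4\xi}\le\frac{\sqrt c\,(\kappa\sqrt n-4.5)^2}{4(\sqrt n+1.55)\xi}\le0.033,\qquad
\frac{|u|}\xi\le\frac{1.53}{\sqrt n}-\frac{4.5}n\le\frac{0.87}{\sqrt n}+0.025\le0.8g,
\end{equation}
where the middle term of the first chain decreases for $n\ge100$.

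We shall compare the spt-crank with the logistic density
\begin{equation}\label{F}
F(v)=\frac1{4\cosh^2(v/2)}=\int_0^\infty\frac{y\cos vy}{\sinh\pi y}\,dy.
\end{equation}
It satisfies
\begin{equation}\label{Fid}
F''=F(1-6F),\quad F'''=(1-12F)F',\quad F^{(4)}=F-\tfrac5{18}+120(F-\tfrac16)^2(F+\tfrac1{12}).
\end{equation}
Since $F(1.14)>0.1835$ and $|F'|\le1/(6\sqrt3)$, we have
\begin{equation}\label{Flow}
F(1.96-v)\ge0.1045+0.096v\qquad(0\le v\le0.82).
\end{equation}

Our approximation to $d_m$ is given by the odd function
\[D(u)=\int_{1/2}^{3/2}\!\int_0^Y\frac{y^2\,\mathrm{Im}\,f'(\xi+sy^2+iuy)}{\sinh\pi y}\,dy\,ds.\]

\begin{lem}\label{D}
For $t\in\{m-1,m\}$, we have $|d_t-D(t+\frac12)|\le0.33L^2f''(\xi)$.
\end{lem}

\begin{proof}
Since $d_{-1}=-d_0$, we may assume that $u=t+\frac12>0$. Put
\[B(k)=f(\xi-\tfrac12k^2-uk)-f(\xi-\tfrac32k^2-uk),\qquad T=\sum_{k\ge1}(-1)^{k-1}B(k).\]

We first compare $T$ with \eqref{d}. As $R$ is increasing and convex on $[0,\xi]$ and $R(0)<1$, the term $f(\xi-sk^2-uk)$ has error at most $1+\max(1-sk^2/\xi,0)R(\xi)$. For $k>2\sqrt\xi$, its error is at most $4/(\sqrt3k^2)$ by \eqref{f}. Using $R(\xi)>390$, \eqref{R} and \eqref{L}, we get
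\begin{equation}\label{T}
|d_t-T|\le4\sqrt\xi+0.3+\tfrac23\bigl(\sqrt2+\sqrt{2/3}\bigr)\sqrt\xi\,R(\xi)\le1.5\sqrt\xi\,R(\xi)\le0.22L^2f''(\xi).
\end{equation}

Next, $B(0)=0$. Since $2\sqrt{cs}\le\pi$ for $s\le\frac32$, formula \eqref{f} shows that $B(k)/\sin\pi k=O(|k|^{-2})$ on the circles $|k|\in\frac12+\mathbb N$. The residue theorem in the right half-plane gives
\[T=\int_0^\infty\frac{\mathrm{Im}\bigl(f(\xi+\frac32y^2+iuy)-f(\xi+\frac12y^2+iuy)\bigr)}{\sinh\pi y}\,dy.\]
The part of this integral over $[0,Y]$ is $D(u)$.

To bound the rest, let $w=\xi+sy^2+iuy$ with $s\in\{\frac12,\frac32\}$, and let $\psi(y)=2\,\mathrm{Re}\sqrt{cw}-\pi y$. Then
\[\Bigl|\frac d{dy}2\sqrt{cw}\Bigr|^2=\pi^2\,\frac{\frac23s^2y^2+\frac16u^2}{|w|}\le\pi^2\Bigl(1-\frac{11\xi}{18|w|}\Bigr),\]
so that $-\psi'\ge11\pi\xi/(36|w|)$. It follows that
\[\int_Y^\infty\frac{e^{\psi(y)}}{|w|}\,dy\le\frac{36\,e^{\psi(Y)}}{11\pi\xi}.\]
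The quantity $\mathrm{Re}\sqrt w$ increases with $s$. Hence at $y=Y$,
\[(\mathrm{Re}\sqrt w)^2\le\xi+\tfrac32Y^2+\frac{u^2Y^2}{4(\xi+\frac32Y^2)}\le\xi+\tfrac32Y^2+\frac{7\sqrt\xi\,Y}{12\sqrt6}\le(\sqrt\xi+0.56Y)^2,\]
and therefore $\psi(Y)\le2\sqrt{c\xi}-1.7Y$. By \eqref{f},
\[|f(w)|\le\frac{1.04\,e^{\psi(y)+\pi y}}{4\sqrt3\,|w|},\qquad f(\xi)\ge\frac{0.96\,e^{2\sqrt{c\xi}}}{4\sqrt3\,\xi}.\]
Combining these estimates with $f(\xi)\le L^{-2}f''(\xi)$, we find that
\[\int_Y^\infty\frac{|f(w)|}{\sinh\pi y}\,dy\le2.26\,e^{-1.7Y}f(\xi)\le0.055L^2f''(\xi).\]
The last step uses that $L^{-4}e^{-1.7\sqrt{6/L}}$ increases on $(0,0.11]$. Adding this bound for the two values of $s$ to \eqref{T} proves the lemma.
\end{proof}

\begin{lem}\label{de}
We have
\begin{equation}\label{e}
-e_m/f''(\xi)\le F''(x)+g\bigl(0.28-F(x)\bigr)+1.72g^2.
\end{equation}
If $x\ge0.9$, then for $t\in\{m-1,m\}$ we also have
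\begin{equation}\label{dlow}
d_t\ge0.99\,e^{-0.4L}f'(\xi)\,\bigl|F'\bigl(L_1(t+\tfrac12)\bigr)\bigr|.
\end{equation}
\end{lem}

\begin{proof}
Let $r\in\{1,2\}$, and put $\lambda_1=1.046$, $\lambda_2=1$ and $\epsilon_j=1/(\xi+\sigma_{r,j})$. Then $\sum\epsilon_j=L_r$ and $\epsilon_j\le1/\xi$. By Lemma \ref{ell}, $\sum\epsilon_j^2\le L_r/(2\xi)$. The product formula \eqref{prod} gives
\[\frac{f^{(r)}(\xi+sy^2+iuy)}{f^{(r)}(\xi)}=e^{iL_ruy}\prod_j(1+\eta_j),\qquad 1+\eta_j=(1+\epsilon_jsy^2+i\epsilon_juy)e^{-i\epsilon_juy}.\]
Put $\gamma_j=\epsilon_js+\epsilon_j^2u^2/2$ and $\gamma=\sum\gamma_j$. From $(1+iv)e^{-iv}-1=\int_0^v\tau e^{-i\tau}d\tau$, we see that
\[|\eta_j|\le\gamma_jy^2,\qquad|\eta_j-\gamma_jy^2|\le\bigl(\epsilon_j^2s|u|+\tfrac13\epsilon_j^3|u|^3\bigr)y^3.\]
By \eqref{u}, $Ls\le\gamma\le\lambda_r(Ls+0.033)$. Since $u^2\le7\xi/3$, we also have $3\le\gamma Y^2\le13.075$. For $0\le v\le13.075$,
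\[e^v-1-v\le P(v):=\sum_{l=2}^9\frac{v^l}{l!}+10\,\frac{v^{10}}{10!},\]
because $\sum_{l\ge0}13.075^l\,10!/(10+l)!<10$. Thus for $y\le Y$, using \eqref{u} again,
\[\Bigl|\prod_j(1+\eta_j)-1-\gamma y^2\Bigr|\le P(\gamma y^2)+0.8\lambda_rg\bigl(\tfrac12Ls+0.022\bigr)y^3.\]
For $y\ge Y$, we have $1+\gamma y^2\le P(\gamma y^2)$.

In the integrals for $D$ and $D'$, we now replace the product by $1+\gamma y^2$ and extend the range to all $y>0$. Let $\bar\gamma_r=\int_{1/2}^{3/2}\gamma\,ds$. By \eqref{F},
\begin{align}
D(u)/f'(\xi)&\ge-F'(L_1u)+\bar\gamma_1F'''(L_1u)-\varepsilon_1,\label{D1}\\
D'(u)/f''(\xi)&\ge-F''(Lu)+\bar\gamma_2F^{(4)}(Lu)-\varepsilon_2,\label{D2}
\end{align}
where
\[\varepsilon_r=\int_{1/2}^{3/2}\!\int_0^\infty\frac{y^{r+1}P\bigl(\lambda_r(Ls+0.033)y^2\bigr)}{\sinh\pi y}\,dy\,ds+0.8\lambda_rg\bigl(\tfrac12L+0.022\bigr)\mu_{r+4}\]
and
\[\mu_j=\int_0^\infty\frac{y^j\,dy}{\sinh\pi y}=\frac{2\,j!}{\pi^{j+1}}(1-2^{-j-1})\zeta(j+1).\]
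Write $Ls+0.033=g\bigl(1+\frac Lg(s-1)\bigr)$. As $L/g\le\frac{10}{13}$ and $g\le0.143$, we have for $l\ge2$
\[\int_{1/2}^{3/2}(Ls+0.033)^l\,ds\le\Bigl(\frac g{0.143}\Bigr)^2\,\frac{0.198^{l+1}-0.088^{l+1}}{0.11(l+1)}.\]
In units of $10^{-5}(g/0.143)^2$, the terms of $P$ therefore contribute at most
\[\begin{array}{c|ccccccccc}
l&2&3&4&5&6&7&8&9&10\\\hline
r=1&560&174&67&32&18&11&8&7&55\\
r=2&1140&434&196&104&63&43&33&28&253
\end{array}\]
Since $\mu_5=\frac14$ and $\mu_6<0.4771$, we conclude that
\[\varepsilon_1\le0.596g^2,\qquad\varepsilon_2\le1.321g^2+0.0021g.\]

Let $H=F''+g(\frac5{18}-F)$. By \eqref{Fid}, \eqref{D2} and $0\le\bar\gamma_2\le g$, we have $-D'(u)/f''(\xi)\le H(Lu)+\varepsilon_2$. Integrate this over $|u-m|\le\frac12$. Since $H''\le\mu_5+g\mu_3<0.27$, the integral of $H(Lu)$ is at most $H(x)+0.007g^2$. Lemma \ref{D} adds an error of at most $0.66L^2\le0.391g^2$. This proves \eqref{e}.

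Now let $x\ge0.9$ and $v=L_1(t+\frac12)$. By \eqref{x}, $0.845\le v\le1.96-6.28L$. Hence $|F'(v)|\ge0.081$, and \eqref{Flow} gives $12F(v)-1\ge0.254+7.2L$. We also have $\bar\gamma_1\ge L$ and $\varepsilon_1+0.33L^2L_1\le0.62g^2$. So \eqref{Fid}, \eqref{D1} and Lemma \ref{D} give
\[\frac{d_t}{f'(\xi)|F'(v)|}\ge1+L(0.254+7.2L)-7.66g^2\ge0.99-0.31L\ge0.99e^{-0.4L}.\qedhere\]
\end{proof}

\begin{lem}\label{aup}
If $x\ge0.9$, then $a_m\le0.78f(\xi)e^{-L_1m-L}$.
\end{lem}

\begin{proof}
In \eqref{a}, replace $p(r)$ by $f(r-\frac1{24})$ for $r\ge1$ and by $0$ otherwise. Denote the resulting sum by $\sum(-1)^{k-1}V_k$. At most $n$ terms are changed. By \eqref{R} and $f''(\xi)\le cf(\xi)/\xi$, the error is at most $nR(\xi)\le2.9\cdot10^{-4}f(\xi)$.

Put $\omega=f(\xi-2m-4)/f(\xi-m-1)$. The convexity of $f$ gives $V_2\ge2\omega V_1$. For $k\ge2$ and $j<k$, the argument of the $j$th term of $V_{k+1}$ is smaller than that of $V_k$ by at least $m+3$. The remaining term of $V_{k+1}$ is its smallest. Hence the log-concavity of $f$ gives $V_{k+1}\le\frac{k+1}k\omega V_k$. Since $\omega\le e^{-0.9}$, we obtain
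\[\sum_k(-1)^{k-1}V_k\le V_1-(1-\tfrac32\omega)V_2\le(1-2\omega+3\omega^2)V_1.\]
Moreover, $\xi-2m-4\ge(\sqrt n-\kappa)^2$. By \eqref{amos},
\[\log\frac1\omega\le(m+3)\,L_0(\xi-2m-4)\le\frac{\sqrt c\,(\kappa\sqrt n-2)}{\sqrt n-0.75}<1.96.\]
Thus $1-2\omega+3\omega^2<0.7779$. The lemma follows, because $V_1\le f(\xi)e^{-L_1m-L}$ and, by \eqref{x}, $e^{-L_1m-L}>0.14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
First let $x\le0.9$. The right-hand side of \eqref{e} increases with $x$ and with $g$. At $x=0.9$ and $g=0.143$, it is less than $-0.002$. So $e_m>0$, and Lemma \ref{crit} applies.

Now let $x\ge0.9$, so that $a_m\ge d_m>0$. For $v\ge0.84$,
\[(\log|F'|)''(v)=-2F(v)-\frac{\cosh v}{\sinh^2v}\ge-2.\]
Hence \eqref{dlow} gives $d_{m-1}d_m\ge0.98e^{-L}f'(\xi)^2F'(L_1m)^2$. With $w=e^{-v}$, the function $e^vF'(v)^2$ equals $w(1-w)^2/(1+w)^6$, and it increases for $0\le v\le2$. Using Lemma \ref{aup} and $f'(\xi)^2\ge f(\xi)f''(\xi)$, we deduce that
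\[d_{m-1}d_m/a_m\ge\tfrac54e^xF'(x)^2f''(\xi).\]
With $w=e^{-x}<\frac12$ and $F=F(x)$, we have the identity
\[\tfrac54e^xF'^2-F''-\tfrac32F^2=F^2\,\frac{(1-4w)^2+w^2+2w^3(1-2w)}{4w(1+w)^2}\ge0.\]
Finally, $F\ge0.1045+0.708L$ by \eqref{x} and \eqref{Flow}. Lemma \ref{crit} and \eqref{e} now yield
\[\frac{\Delta(m,n)}{a_mf''(\xi)}\ge\tfrac32F^2+gF-0.28g-1.72g^2\ge0.0087-0.0437L-0.261L^2.\]
This is positive for $L\le0.11$.
\end{proof}

\section{Proof of Theorem \ref{main} for large $m$}

In this section, we apply Lemma \ref{crit}(2) to the following case.

\begin{thm}\label{large}
If $\nu\ge89$ and $m>\kappa\sqrt n-5$, then $\Delta(m,n)>0$.
\end{thm}

The hypotheses force $m\ge11$. Put $h=m+5$, so that $h\ge16$ and $n<\frac37h^2$. Put also $X=\nu-\frac1{24}$ and $Z=X+1$. We choose
\[\rho=e^b,\qquad b=\frac1{1+\ell_1(X)}.\]
By \eqref{amos}, $Z^{-1/2}\le b\le\min\bigl(0.108,\sqrt{c/X}\bigr)$.

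Let $\Phi_k=k^2f''-2kbf'+b^2f$. Then
\begin{equation}\label{second}
\rho^{-1}f(x+k)-2f(x)+\rho f(x-k)=\int_{-1}^1(1-|\tau|)e^{-b\tau}\Phi_k(x+k\tau)\,d\tau.
\end{equation}
Let $\Phi_k^+$ agree with $\Phi_k$ on $[0,\infty)$ and vanish elsewhere. We approximate $\rho^{-1}G_k(r_k)$ by
\[E_k=\sum_{j=0}^{k-1}\int_{-1}^1(1-|\tau|)e^{-b\tau}\Phi_k^+(x_{k,j}+k\tau)\,d\tau,\qquad x_{k,j}=\xi-km-\frac{k(k+1)}2-jk.\]

Write $t_r=b\ell_r$ and $\delta=b/c<0.61b$. By Lemma \ref{ell}, $\delta/2\le t_{r+1}-t_r\le\delta$. On $[0,\infty)$, we have
\begin{equation}\label{Phi}
\Phi_k^{(r)}/f^{(r+2)}=k^2-2kt_{r+1}+t_rt_{r+1}=(k-t_{r+1})^2-t_{r+1}(t_{r+1}-t_r).
\end{equation}
Since $t_1<1$ on $[0,X]$, it follows that
\begin{equation}\label{Phi2}
0\le k(k-2)f''\le\Phi_k\le(k-t_1)^2f''\quad\text{on }[0,X]\qquad(k\ge2).
\end{equation}
We shall also need the bound
\begin{equation}\label{rate}
L_2(x)\ge1.92/h\qquad(0\le x\le\xi-2.5h+9).
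\end{equation}
Indeed, $x+25/(4c)\le\frac37h^2-2.5h+12.8\le(h/\kappa-1.35)^2$ in this range. So \eqref{amos} gives $\ell_2(x)\le0.5105h+0.164\le h/1.92$.

\begin{lem}\label{one}
We have $-E_1\ge0.11Z^{-1/2}f''(Z)$.
\end{lem}

\begin{proof}
On $[X-1,X+1]$, we have $L_2\le0.116$. Hence $f''\ge0.79f''(Z)$ there, and Lemma \ref{ell} gives $0\le1-t_1\le1.08b$. By \eqref{Phi},
\[-\Phi_1/f''\ge(1-1.08b)\,\frac b{2c}-(1.08b)^2\ge0.14b.\]
The weight in $E_1$ has total mass at least $1$, and the lemma follows.
\end{proof}

\begin{lem}\label{pair}
For every even $k\ge2$, we have $E_k\ge E_{k+1}\ge0$.
\end{lem}

\begin{proof}
The nonnegativity follows from \eqref{Phi2}. We consider two cases.

\medskip\noindent{Case 1: $k\ge4$.} For $j<k$, the point $x_{k,j}+k\tau$ is at most $\xi-2.5h+9$, and it exceeds $x_{k+1,j}+(k+1)\tau$ by at least $h-1$. The extra term $j=k$ of $E_{k+1}$ has the smallest argument. By \eqref{Phi2} and \eqref{rate},
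\[E_{k+1}\le\frac{k+1}k\cdot\frac{(k+1)^2}{k(k-2)}\,e^{-1.92(h-1)/h}E_k\le\frac{125}{32}\,e^{-1.8}E_k\le E_k.\]

\noindent{Case 2: $k=2$.} Put $x_0=X-m-3$. The arguments in $E_2$ are $x_0\pm1+2\tau$, and those in $E_3$ are $x_0-h+3(1-j+\tau)$. We may assume that $x_0\ge h-6$, since otherwise $E_3=0$.

By \eqref{Phi} and $t_3\le1+2\delta$, the function $\Phi_2$ is convex on $[0,X]$. As $t_1(t_2-t_0)\le2\delta\le4(t_2-t_1)$, formula \eqref{Phi} also gives $\Phi_2'\le L_2\Phi_2\le0.366\,\Phi_2$ there. Therefore
\begin{equation}\label{E2}
E_2\ge2\int_{-1}^1(1-|\tau|)e^{-b\tau}\bigl(\Phi_2(x_0)+2\tau\Phi_2'(x_0)\bigr)d\tau\ge1.97\,\Phi_2(x_0).
\end{equation}

To bound $E_3$, put $\theta=1-t_1(x_0)=b\bigl(1+\ell_1(X)-\ell_1(x_0)\bigr)$. By \eqref{amos},
\[\ell_1(X)-\ell_1(x_0)\ge\frac{\sqrt{4cX+9}-\sqrt{4cx_0+16}}{2c}\ge\frac{h-3.07}{2\sqrt{cn}}\ge0.47,\]
and so $\theta\ge1.47b$. Let $0\le y\le x_0-h+6$, and put
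\[\Lambda=\log\frac{f''(x_0)}{f''(y)}=\int_y^{x_0}L_2(x)\,dx.\]
The midpoint of $[y,x_0]$ is at most $\xi-2.5h+9$. So the convexity of $L_2$ and \eqref{rate} give $\Lambda\ge1.92(x_0-y)/h$. By Lemma \ref{ell},
\[3-t_1(y)\le2+\theta+\delta\Lambda\le(2+\theta)e^{\delta\Lambda/2}.\]
Hence, by \eqref{Phi},
\[\frac{\Phi_3(y)}{\Phi_2(x_0)}\le\frac{(2+\theta)^2}{(1+\theta)^2-\delta}\,e^{-(1-\delta)\Lambda}.\]
The fraction on the right decreases with $\theta$, so it is at most
\[\frac{(2+1.47b)^2}{(1+1.47b)^2-0.61b}\le4(1-0.8b).\]
Put $\lambda=1.92(1-\delta)/h\le0.12$. Summing over $j$ and integrating, we get
\begin{align*}
\frac{E_3}{\Phi_2(x_0)}&\le4(1-0.8b)e^{1.92\delta}\,e^{-1.92}\,(1+2\cosh3\lambda)\int_{-1}^1(1-|\tau|)e^{(3\lambda-b)\tau}d\tau\\
&\le4\cdot1.042\cdot0.1467\cdot3.132\cdot1.011<1.94.
\end{align*}
Comparing this with \eqref{E2} gives $E_3\le E_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
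Let $K=\lfloor\nu/12\rfloor\ge7$. For $k>K$, we have $r_k\le\nu+1-15(k-1)<0$, and so $G_k(r_k)=0$. For $k\le K$, we pass from $\rho^{-1}G_k(r_k)$ to $E_k$ in two steps.

First, replace $p(r)$ by $f(r-\frac1{24})$. By \eqref{G}, and directly when $k=1$, the absolute values of the coefficients in $\rho^{-1}G_k$ add up to at most $4+k(\rho-1)^2/\rho\le4.14$. So this step costs at most $4.14KR(Z)$ in total.

Second, apply \eqref{second} and replace $\Phi_k$ by $\Phi_k^+$. This affects only $k\ge2$, for which $|\Phi_k|\le k^2/4$ on the negative axis. The total cost is at most $1.01\sum_{k\le K}k^3/4\le Z^4/(2\cdot10^5)$.

By \eqref{R}, $f''(Z)\ge10^{-4}Z^5$, and the two costs add up to at most
\[\bigl(5.9\cdot10^5Z^{-4}+0.05Z^{-1}\bigr)f''(Z)\le0.1Z^{-1/2}f''(Z).\]
On the other hand, Lemmas \ref{one} and \ref{pair} give $\sum_{k\le K}(-1)^kE_k\ge0.11Z^{-1/2}f''(Z)$. Thus Lemma \ref{crit}(2) applies.
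\end{proof}

\section{Proof of Theorem \ref{main} in the remaining cases}

If $\nu\ge26$ and neither Theorem \ref{small} nor Theorem \ref{large} applies, then
\[m\le9\ \text{ and }\ n\le99,\qquad\text{or}\qquad m\ge10\ \text{ and }\ \nu\le88.\]
We treat these cases by exact evaluation. The evaluations here and in Section 7 were done without a computer, and each can be repeated from a table of $p(n)$.

Choose $m_0$ and $\rho$ according to $\nu$ as in the following table, and let $m_0=10$ for $\nu\ge89$.
\[\begin{array}{c|c|c|c|c}
\nu&m_0&\rho&\max G_1(\nu+1)&\max G_3(\nu-2m-2)/G_2(\nu-m)\\\hline
26\text{--}29&6&11/9&-66/81&4174/6109\\
30\text{--}39&7&11/9&-363/81&25865/29071\\
40\text{--}49&8&7/6&-1146/36&58746/80080\\
50\text{--}63&9&7/6&-10934/36&411217/453775\\
64\text{--}88&10&9/8&-31042/64&21818680/23508139
\end{array}\]
The maxima are taken over the indicated values of $\nu$ and over $m_0\le m\le\nu$. All the values $G_2(\nu-m)$ that occur are positive.

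\begin{lem}\label{fin1}
If $26\le\nu\le88$ and $m\ge m_0$, then $\Delta(m,n)>0$.
\end{lem}

\begin{proof}
We have $r_1=\nu+1$, $r_2=\nu-m$ and $r_3=\nu-2m-2$. The table shows that $G_1(r_1)<0$ and $G_2(r_2)\ge G_3(r_3)$, where both sides of the latter inequality vanish if $m>\nu$. By Lemma \ref{crit}(2), it remains to prove that $G_k(r_k)\ge G_{k+1}(r_{k+1})$ for even $k\ge4$.

If $\nu\le63$, then $r_4\le31$, and we put $\theta=0.45$ and $q=2$. Otherwise $r_4\le53$, and we put $\theta=0.53$ and $q=3$. In both cases, $p(r-4)\le\theta p(r)$ for all $r\le r_4$, and $r_k-r_{k+1}=m+k\ge4q$. By \eqref{G},
\[G_k(r_k)\ge\bigl(1-(2\rho-1)\theta-\theta^4\bigr)p(r_k)\ge\theta^qp(r_k).\]
Since $(\rho-1)^2\theta/(1-\theta)+\rho^2\theta^4<1$, formula \eqref{G} also gives
\[G_{k+1}(r_{k+1})\le p(r_{k+1})\le\theta^qp(r_k).\qedhere\]
\end{proof}

\begin{lem}\label{fin2}
If $n\le99$, $\nu\ge26$ and $0\le m<m_0$, then $\Delta(m,n)>0$.
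\end{lem}

\begin{proof}
The pairs in question have $m\le5$ and $n\ge m+27$, or $m=6,7,8,9$ and $n\ge37,48,59,74$, respectively. The values of $e_m=N(m,n)-M(m,n)$ for all these pairs are listed below. They are positive, so Lemma \ref{crit}(1) applies.
\end{proof}

{\footnotesize
\begin{longtable}{r|l}
$n$&$e_0,e_1,e_2,\dots$\\\hline\endhead
27&30\\
28&26, 34\\
29&42, 28, 36\\
30&34, 49, 28, 33\\
31&60, 39, 49, 26, 27\\
32&50, 66, 41, 46, 18, 20\\
33&78, 58, 68, 36, 40, 8\\
34&74, 88, 58, 66, 27, 28\\
35&106, 82, 93, 53, 56, 14\\
36&100, 121, 85, 87, 43, 42\\
37&148, 113, 124, 80, 76, 24, 24\\
38&140, 163, 119, 120, 64, 58, 2\\
39&194, 159, 171, 110, 106, 42, 32\\
40&196, 218, 164, 167, 92, 80, 14\\
41&262, 219, 229, 156, 146, 65, 47\\
42&264, 295, 229, 221, 135, 115, 24\\
43&354, 297, 307, 222, 197, 95, 74\\
44&360, 394, 313, 300, 191, 158, 46\\
45&466, 407, 413, 301, 272, 143, 101\\
46&492, 522, 424, 408, 265, 218, 80\\
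47&620, 549, 551, 413, 368, 206, 146\\
48&654, 696, 578, 540, 371, 302, 120, 60\\
49&828, 734, 729, 568, 494, 291, 211, 18\\
50&876, 921, 775, 722, 511, 411, 184, 95\\
51&1084, 984, 971, 760, 666, 413, 290, 54\\
52&1172, 1211, 1034, 966, 693, 557, 278, 142\\
53&1428, 1307, 1280, 1023, 892, 572, 404, 105\\
54&1544, 1596, 1380, 1271, 943, 758, 394, 216\\
55&1878, 1726, 1682, 1373, 1184, 784, 567, 175\\
56&2038, 2090, 1827, 1679, 1269, 1018, 563, 318\\
57&2448, 2278, 2209, 1816, 1576, 1076, 767, 285\\
58&2684, 2726, 2405, 2216, 1694, 1360, 797, 455\\
59&3190, 2988, 2888, 2404, 2082, 1455, 1049, 436, 90\\
60&3500, 3555, 3164, 2893, 2260, 1818, 1097, 652, 18\\
61&4156, 3900, 3758, 3175, 2737, 1955, 1428, 642, 178\\
62&4566, 4614, 4136, 3781, 2992, 2412, 1509, 917, 109\\
63&5370, 5085, 4890, 4152, 3595, 2620, 1913, 936, 316\\
64&5940, 5968, 5385, 4933, 3938, 3184, 2064, 1271, 248\\
65&6940, 6599, 6330, 5426, 4702, 3480, 2564, 1332, 509\\
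66&7678, 7710, 6999, 6389, 5174, 4199, 2776, 1757, 465\\
67&8952, 8529, 8172, 7072, 6118, 4600, 3429, 1860, 780\\
68&9910, 9924, 9056, 8271, 6761, 5502, 3729, 2403, 765\\
69&11488, 11005, 10531, 9156, 7953, 6064, 4531, 2582, 1174\\
70&12762, 12736, 11675, 10683, 8796, 7183, 4984, 3252, 1189\\
71&14724, 14145, 13526, 11836, 10294, 7944, 5985, 3538, 1704\\
72&16356, 16317, 15023, 13727, 11416, 9360, 6593, 4388, 1791\\
73&18836, 18124, 17319, 15262, 13279, 10361, 7878, 4794, 2432\\
74&20928, 20840, 19260, 17615, 14756, 12140, 8698, 5874, 2605, 201\\
75&23996, 23177, 22140, 19582, 17095, 13477, 10296, 6462, 3428, 86\\
76&26716, 26545, 24620, 22555, 19000, 15693, 11430, 7809, 3709, 622\\
77&30530, 29545, 28213, 25079, 21936, 17451, 13425, 8639, 4754, 549\\
78&33976, 33752, 31405, 28765, 24411, 20239, 14913, 10345, 5211, 1215\\
79&38760, 37559, 35865, 32041, 28057, 22513, 17457, 11463, 6519, 1251\\
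80&43130, 42802, 39939, 36623, 31255, 26004, 19408, 13624, 7197, 2096\\
81&49056, 47651, 45502, 40781, 35818, 28969, 22569, 15146, 8875, 2230\\
82&54636, 54147, 50658, 46527, 39893, 33315, 25166, 17846, 9829, 3352\\
83&61976, 60294, 57584, 51803, 45589, 37136, 29119, 19892, 11954, 3642\\
84&68998, 68372, 64126, 58921, 50802, 42581, 32466, 23300, 13312, 5054\\
85&78152, 76107, 72698, 65655, 57876, 47458, 37458, 25983, 15986, 5617\\
86&86978, 86132, 80961, 74482, 64508, 54256, 41771, 30281, 17850, 7416\\
87&98284, 95879, 91613, 82955, 73317, 60503, 47986, 33812, 21253, 8275\\
88&109416, 108269, 101982, 93959, 81691, 68946, 53580, 39187, 23754, 10629\\
89&123394, 120506, 115178, 104611, 92649, 76893, 61325, 43800, 28061, 11904\\
90&137294, 135850, 128206, 118210, 103231, 87421, 68451, 50553, 31426, 14889\\
91&154626, 151128, 144506, 131642, 116792, 97461, 78172, 56497, 36837, 16782\\
92&171968, 170095, 160808, 148454, 130119, 110549, 87232, 64973, 41292, 20584\\
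93&193320, 189182, 180965, 165231, 146942, 123245, 99302, 72639, 48146, 23204\\
94&214988, 212551, 201277, 186073, 163624, 139461, 110863, 83210, 53961, 28118\\
95&241284, 236324, 226160, 207001, 184453, 155438, 125867, 93045, 62589, 31707\\
96&268176, 265139, 251467, 232685, 205339, 175564, 140439, 106268, 70192, 37928\\
97&300626, 294631, 282089, 258824, 231045, 195576, 159146, 118771, 81013, 42856\\
98&333948, 330105, 313530, 290464, 257118, 220488, 177490, 135285, 90849, 50753\\
99&373794, 366679, 351246, 322898, 288857, 245552, 200657, 151177, 104458, 57294
\end{longtable}}

\begin{proof}[Proof of Theorem \ref{main}]
For $m\ge0$, the condition $m\le n-27$ means that $\nu\ge26$. Theorems \ref{small} and \ref{large} and Lemmas \ref{fin1} and \ref{fin2} together cover all such pairs.
\end{proof}

\section{Proof of Theorem \ref{full} and connection to Theorem \ref{cjz}}

It remains to examine the range $\nu\le25$.

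\begin{proof}[Proof of Theorem \ref{full}]
The case $n=1$ is trivial, and the case $\nu\ge26$ is Theorem \ref{main}. If $m>\nu$, then $r_2<0$, and \eqref{a} gives
\[\Delta(m,n)=p(\nu)^2-p(\nu-1)p(\nu+1).\]
For $\nu\le25$, this is positive when $\nu$ is even and negative when $\nu$ is odd. There remain the $351$ pairs with $0\le m\le\nu\le25$, and evaluating \eqref{a} at these pairs gives the stated signs. We record the values at the transitions:
{\small
\[\begin{array}{c|rrrrrrrrrrrrr}
\nu&1&3&5&7&9&11&13&15&17&19&21&23&25\\\hline
m=m^*-1&0&1&1&1&5&22&30&181&113&144&961&63&2161\\
m=m^*&-1&-1&-4&-9&-17&-43&-91&-30&-32&-105&-48&-1564&-408
\end{array}\]}
The three isolated negative values are $\Delta(1,7)=-4$, $\Delta(5,15)=-6$ and $\Delta(4,16)=-12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $n\ge27$. By Theorem \ref{main}, $a_m>0$ and $a_{m+1}/a_m$ is strictly decreasing for $0\le m\le n-27$. Moreover, $a_1/a_0<1$, because $\Delta(0,n)=a_0^2-a_1^2$. By Theorem \ref{adr}, the quotient in the corollary equals $2(1-a_{m+1}/a_m)$. This proves the second assertion, as well as the first one for $\nu\ge26$.

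If $\nu\le25$ and $m>\nu$, then $d_m=p(\nu)-p(\nu-1)$. This vanishes for $\nu=1$ and is positive otherwise. The same $351$ pairs remain, and evaluating \eqref{a} at them completes the list.
\end{proof}

Since $N_S(m,n)=0$ for $m\ge n$, Corollary \ref{cor} contains Theorem \ref{cjz}.

\end{document}
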